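\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Partition functions of rotating black holes in Euclidean teleparallel relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General Parallel Relativity evaluates the Euclidean action in an inertial frame, and obtains the free energy of a static, spherical black hole from a single horizon term. We extend this result to stationary black holes. For the whole dyonic Kerr-Newman-(anti-)de Sitter family we construct, in closed form, a frame that is both inertial and canonical, and derive the quasilocal and the total partition functions. The frame is regular on the horizon and the axis, and complex if both the spin and $\Lambda$ are nonzero. In any dimension the horizon term equals $\beta(E-\Omega J)-S$. In vacuum, a virial identity gives it the same value in all torsion-free inertial frames that contain the time translation, with no condition at infinity. With general matter such frames need not exist, but the action requires only the trace of the inertial condition. We solve this trace equation for asymptotically flat stationary black holes of spherical topology with arbitrary matter, and prove that the horizon term then equals the gravitational Gibbons-Hawking action, for every solution in a sharp fall-off class.
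\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The gravitational action of a Euclidean black hole is finite only after its boundary term has been compared with that of a reference spacetime \cite{GH,York}. Teleparallel gravity trades the reference spacetime for a frame field, and the difficulty becomes that of choosing the frame. General Parallel Relativity (G$_\parallel$R) chooses it by requiring a local gravitational energy-momentum tensor to vanish \cite{BHK,GBK1,GBK2}. Beltr\'an Jim\'enez and Koivisto \cite{BK} showed that this reproduces the known partition functions of the static, spherical black holes with $g_{tt}g_{rr}=-1$. They also found that the boundary term, placed on the horizon, gives the Helmholtz free energy of the hole. They left more general spacetimes open.

Later work on this action has kept to spherical symmetry. Koivisto \cite{K26} derived the Hamiltonian surface charges and added a dilatonic example. Kr\v{s}\v{s}\'ak and Stano \cite{KS26} showed, for the Schwarzschild solution in metric teleparallelism, that boosts of the frame decaying faster than $r^{-1/2}$ leave the action unchanged, whereas those decaying as $r^{-1/2}$ shift it. For rotating holes, suitable frames are available when the metric has Kerr-Schild form on a flat background, by a result of G\"urses and G\"ursey \cite{GG,ACV}. The Kerr-Schild form of a rotating hole with a cosmological constant has a curved background, so that result does not apply. Tetrads obeying just one scalar condition, the vanishing of the torsion scalar, are known for Kerr \cite{BFG} and, in restricted parameter ranges, for Kerr-anti-de Sitter \cite{Ahmad}.

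In this Letter we solve all sixteen frame conditions for the Kerr-Newman-(anti-)de Sitter black holes, with arbitrary spin and charges, and compute their partition functions. All the black holes of Ref.~\cite{BK} are the zero-spin members of this family. We also address two questions that examples cannot settle: whether the frame exists in general, and whether different solutions of the frame conditions give the same action.

After fixing the notation (Sec.~\ref{sec2}), we construct the rotating frame (Sec.~\ref{sec3}) and evaluate the Euclidean action of a general stationary black hole (Sec.~\ref{sec4}). We then treat vacuum black holes (Sec.~\ref{sec5}), charged rotating black holes with a cosmological constant (Sec.~\ref{sec6}) and black holes with arbitrary matter (Sec.~\ref{sec7}). Sec.~\ref{sec8} lists what remains open.

\section{G$_\parallel$R}
\label{sec2}

We work in $D\ge4$ dimensions with unit Newton constant, $m_P^2=1/8\pi$. A ring marks Levi-Civita quantities. A cosmological constant is counted in $T^\mu{}_\nu$, with the pressure $P=-\Lambda/8\pi$. A coframe $\e^a_\mu$, not necessarily orthonormal, and its inverse $\vartheta_a^\mu$ define the flat connection $\Gamma^\alpha{}_{\mu\nu}=\vartheta_a^\alpha\partial_\mu\e^a_\nu$, with covariant derivative $\nabla$. As in \cite{BK}, we set
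\be \label{defs}
X^\alpha{}_{\mu\nu}=\Gamma^\alpha{}_{\mu\nu}-\mathring\Gamma^\alpha{}_{\mu\nu}=\vartheta_a^\alpha\mathring\nabla_\mu\e^a_\nu\,,\qquad
V^\mu=2X^{[\mu}{}_\alpha{}^{\alpha]}\,,\qquad
X=-2X^\alpha{}_{[\alpha|\beta|}X^\beta{}_{\gamma]}{}^\gamma=\mathring R+\mathring\nabla_\mu V^\mu\,.
\ee
The gravitational Lagrangian is $X/16\pi$, and the energy is a flux of the superpotential
\be \label{W}
W_\alpha{}^{\mu\nu}=X^{[\mu}{}_\alpha{}^{\nu]}+\delta_\alpha^{[\mu}V^{\nu]}\,,\qquad
W_\nu{}^{\mu\nu}=-\frac{D-2}{2}V^\mu\,.
\ee

A frame is called {\it inertial} if the energy tensor of the metric vanishes, and {\it canonical} if that of the frame field does \cite{GBK2,BK}. We need these tensors explicitly only for torsion-free frames, $\e^a=\diff x^a$. Both then reduce, in the affine coordinates $x^a$, to Einstein's pseudotensor
\be \label{pseudo}
2t^\mu{}_\nu=\delta^\mu_\nu X+\frac{1}{\sqrt{-g}}\lp\mathring\Gamma^\mu{}_{\beta\gamma}-\delta^\mu_\beta\mathring\Gamma^\lambda{}_{\lambda\gamma}\rp\partial_\nu\lp\sqrt{-g}\,g^{\beta\gamma}\rp\,,\qquad 2t^\mu{}_\mu=(D-2)X\,.
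\ee
With $W_a{}^{\mu\nu}=\vartheta_a^\alpha W_\alpha{}^{\mu\nu}$, the Einstein equations take von Freud's form \cite{Freud},
\be \label{freud}
\mathring\nabla_\nu W_a{}^{\mu\nu}=\lp8\pi T^\mu{}_\nu+t^\mu{}_\nu\rp\vartheta_a^\nu\,.
\ee
A torsion-free frame with $t^\mu{}_\nu=0$ is therefore both inertial and canonical. With or without torsion, the trace of the inertial condition is $X=0$ \cite{GBK2,BK}. We call a frame {\it traceless} if it satisfies this one equation.

Let $\xi=\partial_t$ be the Killing vector of a stationary metric, in coordinates $(t,r,y^I)$ in which the surfaces of constant $t$ and $r$ are closed. A frame is {\it stationary} if $\mathcal L_\xi\e^a=0$. We write $\av{f}=\oint\diff^{D-2}y\sqrt{-g}\,f$ for the integral over such a surface, and define
\be \label{EF}
E(r)=-\frac{1}{8\pi}\av{W_t{}^{tr}}\,,\qquad F(r)=-\frac{1}{16\pi}\av{V^r}\,.
\ee
Here $E$ is the energy charge of Ref.~\cite{BK}, which does not include the matter surface term of Ref.~\cite{K26}. The quantity $F$ will turn out to be the free energy.

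\section{Classical rotating black hole solution}
\label{sec3}

Consider the four-dimensional Carter-Pleba\'nski metrics \cite{Carter,Pleb},
\be \label{metric}
\diff s^2=-\frac{\Delta_r}{\Sigma}\lp\diff t-\frac{a^2-p^2}{a}\diff\phi\rp^2+\frac{\Delta_p}{\Sigma}\lp\diff t-\frac{\varrho^2}{a}\diff\phi\rp^2+\frac{\Sigma}{\Delta_r}\diff r^2+\frac{\Sigma}{\Delta_p}\diff p^2\,,
\ee
where $p=a\cos\theta$, $\Sigma=r^2+p^2$, $\varrho^2=r^2+a^2$, and
\be
\Delta_r=r^2+a^2-u(r)\,,\qquad \Delta_p=a^2-p^2-w(p)\,.
\ee
For now $u$ and $w$ are arbitrary. When both vanish, (\ref{metric}) is Minkowski space in spheroidal coordinates. Introduce the closed complex one-forms
\be \label{tilde}
\diff\tilde t=\diff t+\frac{\varrho^2}{\Delta_r}\diff r+i\,\frac{a^2-p^2}{\Delta_p}\diff p\,,\qquad
\diff\tilde\phi=\diff\phi+\frac{a}{\Delta_r}\diff r+i\,\frac{a}{\Delta_p}\diff p\,,
\ee
and the combinations $k=\diff\tilde t-a^{-1}(a^2-p^2)\diff\tilde\phi$ and $l=i(\diff\tilde t-a^{-1}\varrho^2\diff\tilde\phi)$. Completing the squares brings (\ref{metric}) to its known double Kerr-Schild form \cite{Pleb,PD},
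\be \label{dks}
g=2k\,\diff r+2l\,\diff p-\frac{\Delta_r}{\Sigma}k^2-\frac{\Delta_p}{\Sigma}l^2=\eta+h\,,\qquad h=Ak^2+Bl^2\,,\qquad A=\frac u\Sigma\,,\quad B=\frac w\Sigma\,.
\ee
The metric $\eta$ is the same expression with $u=w=0$, and so it is flat. In the coordinates $(\tilde t,\tilde\phi,r,p)$, the vectors dual to $k$ and $l$ are $\partial_r$ and $\partial_p$, for $g$ as well as for $\eta$. They are null and mutually orthogonal, so $g^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$ and $\det g=\det\eta$.

We claim that {\it the Cartesian coframe of $\eta$ is inertial and canonical for $g$, for all $u(r)$ and $w(p)$}. This resembles the linearity of the mixed Ricci tensor in these variables \cite{Luna}, but it concerns first derivatives, and to our knowledge it is new.

In Cartesian coordinates of $\eta$ we have $\nabla=\partial$, $\sqrt{-g}=1$ and $\mathring\Gamma^\lambda{}_{\lambda\gamma}=0$. It suffices to show that
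\be \label{claim}
\mathring\Gamma_{\lambda\beta\gamma}\nabla_\nu h^{\beta\gamma}=0\,,\qquad\text{where}\qquad 2\mathring\Gamma_{\lambda\beta\gamma}=\nabla_\beta h_{\lambda\gamma}+\nabla_\gamma h_{\lambda\beta}-\nabla_\lambda h_{\beta\gamma}\,.
\ee
Indeed, (\ref{pseudo}) then gives $2t^\mu{}_\nu=\delta^\mu_\nu X$, and its trace forces $X=0$.

The derivatives of $k$ and $l$ that we need follow from the Christoffel symbols of $\eta$ in the coordinates $(\tilde t,\tilde\phi,r,p)$, in which $\eta_{r\nu}=k_\nu$, $\eta_{p\nu}=l_\nu$ and $\eta_{rr}=\eta_{rp}=\eta_{pp}=0$. With $\omega\equiv\diff\tilde\phi/a=(k+il)/\Sigma$, they are $\nabla_kk=\nabla_ll=0$ and
\be
\nabla_kl=\nabla_lk=\tfrac12\lp\partial_pk+\partial_rl\rp=(p-ir)\,\omega\,,\qquad
c_\nu\equiv k^\beta\nabla_\nu l_\beta=-l^\beta\nabla_\nu k_\beta=\tfrac12\lp\partial_pk_\nu-\partial_rl_\nu\rp=(p+ir)\,\omega_\nu\,.
\ee
Hence
\begin{subequations} \label{kGamma}
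\begin{align}
2k^\beta\mathring\Gamma_{\lambda\beta\gamma}&=A_{,r}k_\lambda k_\gamma+B_{,r}l_\lambda l_\gamma+2B\lp p\,l_\lambda\omega_\gamma-ir\,\omega_\lambda l_\gamma\rp\,,\\
2l^\beta\mathring\Gamma_{\lambda\beta\gamma}&=A_{,p}k_\lambda k_\gamma+B_{,p}l_\lambda l_\gamma+2A\lp p\,\omega_\lambda k_\gamma-ir\,k_\lambda\omega_\gamma\rp\,.
\end{align}
\end{subequations}
Both expressions vanish on contraction with $k^\gamma$ or $l^\gamma$, so the terms of (\ref{claim}) with $\partial_\nu A$ and $\partial_\nu B$ drop out. For the remaining terms we use $B_{,r}=-2rB/\Sigma$ and $A_{,p}=-2pA/\Sigma$, and find
\be
2k^\beta\mathring\Gamma_{\lambda\beta\gamma}\nabla_\nu k^\gamma=\frac{2iB}{\Sigma}\lp rk_\lambda-p\,l_\lambda\rp c_\nu\,,\qquad
2l^\beta\mathring\Gamma_{\lambda\beta\gamma}\nabla_\nu l^\gamma=-\frac{2iA}{\Sigma}\lp rk_\lambda-p\,l_\lambda\rp c_\nu\,.
\ee
The left side of (\ref{claim}) is $A$ times the first of these plus $B$ times the second, and vanishes. This proves the claim.

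In the same frame $V^\mu=-\nabla_\nu h^{\mu\nu}$. Since $\sqrt{-\eta}\propto\Sigma$ in the coordinates $(\tilde t,\tilde\phi,r,p)$, we obtain
\be \label{Vrot}
V^\mu=-\frac{u'(r)k^\mu+w'(p)l^\mu}{\Sigma}\,,\qquad F(r)=\frac{u'(r)}{4}\,.
\ee

The Kerr-Newman-(anti-)de Sitter solution, with $q^2=q_e^2+q_b^2$ and $\lambda=\Lambda/3$, is the case\footnote{\label{dict}The usual Boyer-Lindquist variables \cite{CCK} are $(r_s,a_s)=\Xi^{1/2}(r,a)$, $t_s=\Xi^{-1/2}t$, $m_s=\Xi^{3/2}M$ and $q_s=\Xi q$, with $\Xi=1+\lambda a_s^2=(1-\lambda a^2)^{-1}$. The range $\lambda a^2<1$ is the full range $\Xi>0$.}
\be \label{KN}
u=2Mr-q^2+\lambda\lp r^2+a^2\rp^2\,,\qquad w=\lambda\lp a^2-p^2\rp^2\,,\qquad\lambda a^2<1\,,
\ee
with $\phi$ of period $2\pi$. To find the Cartesian coordinates of $\eta$, we undo (\ref{tilde}) with $u=w=0$. In terms of the ingoing coordinates $\diff v=\diff t+\varrho^2\diff r/\Delta_r$ and $\diff\varphi=\diff\phi+a\,\diff r/\Delta_r$, the result is
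\be \label{frame}
x^0=v-r+i\lp\mathcal I-p\rp\,,\qquad x^1\pm ix^2=(r\pm ia)\sin\theta\,e^{\pm i\varphi\mp\lambda a\mathcal I}\,,\qquad x^3=r\cos\theta\,,\qquad
\mathcal I=\int_0^p\frac{\diff p'}{1-\lambda(a^2-p'^2)}\,.
\ee
These functions are smooth on the future horizon and on the axis. Because $\det g_{ab}=-1$, the coframe $\e^a=\diff x^a$ is nowhere degenerate. It has $\vartheta_0=\xi$, and its connection is axisymmetric. At $a=0$ it is the frame of Ref.~\cite{BK}, and at $\Lambda=0$ it is the Kerr-Schild frame. For $a\Lambda\neq0$ it is complex already in Lorentzian signature. The frame of Ref.~\cite{BK} is also complex on the Euclidean section, and all the charges below are real.

The split (\ref{KN}) is not arbitrary. The flat metrics of the type (\ref{metric}) form a two-parameter family, and choosing another one as $\eta$ sends $u\to u+c_0+c_1r^2$ and $w\to w+c_0-c_1p^2$. The proof above applies to each choice. However, $\diff p$ vanishes on the axis, so the components $V^p=-w'/\Sigma$ and $h^{pp}=w/\Sigma$ of a regular configuration must vanish there. This forces $c_1=c_0=0$. Within this family, (\ref{frame}) is the only regular frame, up to constant linear transformations.

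\section{Euclidean action and the horizon free energy}
\label{sec4}

We return to a general stationary black hole in $D$ dimensions. Its horizon $r=r_+$ is generated by $\chi=\xi+\Omega\,\partial_\phi$, and has the temperature $T=\beta^{-1}>0$ and the area $4S$. If there are several planes of rotation, $\Omega\,\partial_\phi$ and $\Omega J$ stand for sums. On the Euclidean section, the integral of a stationary density is $\beta$ times its spatial integral. The two prescriptions of Ref.~\cite{BK} for $-\log Z$ at the saddle point are then 1) the action of the total spacetime within a radius $r_0$, and 2) the quasilocal action of the horizon:
\be \label{actions}
I_E(r_0)=\beta F(r_0)-\frac{\beta}{16\pi}\int_{r_+}^{r_0}\av{\mathring R}\diff r+I_M(r_0)\,,\qquad\qquad I_H=\beta F(r_+)\,.
\ee
The matter action $I_M$ includes the cosmological term.

For a stationary frame, $\xi^\alpha\mathring\nabla_\alpha\e^a_\nu=-\e^a_\alpha\mathring\nabla_\nu\xi^\alpha$. Inserting this into (\ref{defs}) and (\ref{W}), and using Killing's equation, gives
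\be \label{katz}
\xi^\alpha W_\alpha{}^{\mu\nu}=\mathring\nabla^\mu\xi^\nu+\xi^{[\mu}V^{\nu]}\,.
\ee
This is Katz's decomposition of the superpotential \cite{Katz,KBL}, whose relation to the on-shell action has been used with a background metric in Ref.~\cite{ADJ}. Its $tr$ component says that $E-F$ is the Komar integral of $\xi$. On the horizon, the Komar integral of $\chi$ is $TS$, and that of $\partial_\phi$ is $-J$, where $J$ is the angular momentum of the hole itself \cite{BCH}. Therefore
\be \label{main}
F(r_+)=E(r_+)-\Omega J-TS\,,\qquad I_H=\beta\lp E(r_+)-\Omega J\rp-S\,.
\ee
Thus {\it the horizon term is the free energy of every stationary black hole}. We used neither the field equations nor the inertial condition. The relation (\ref{main}), of which Ref.~\cite{BK} verified the static examples, consequently cannot distinguish between stationary frames. The task of the frame condition is to fix the value of $F$.

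The radial dependence follows from (\ref{defs}), and from the divergence of (\ref{katz}) with $\mathring\nabla_\nu\mathring\nabla^\mu\xi^\nu=\mathring R^\mu{}_\nu\xi^\nu$. In a traceless stationary frame,
\be \label{radial}
F'(r)=\frac{1}{16\pi}\av{\mathring R}\,,\qquad E'(r)=-\av{T^t{}_t}\,.
\ee
The first equation turns (\ref{actions}) into
\be \label{split}
I_E(r_0)=I_H+I_M(r_0)\,.
\ee
The two prescriptions differ by precisely the action of the matter outside the horizon.

\section{Vacuum black holes}
\label{sec5}

Equation (\ref{main}) is one relation between $E$ and $F$. The full inertial condition provides a second. Take any torsion-free inertial frame with $\vartheta_0=\xi$, real or complex, defined on a neighbourhood of a surface of constant $r$. Assume that the first Betti number of the surface vanishes. Then $\e^a=\diff x^a$ for single-valued functions $x^a$, with $\partial_tx^a=\delta^a_0$, and the frame is stationary.

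Following the idea of von Laue's theorem \cite{Laue}, we take a first moment of the field equations. From (\ref{freud}) and (\ref{W}),
\be
\mathring\nabla_\nu\lp x^aW_a{}^{\mu\nu}\rp=8\pi T^\mu{}_\nu\,x^a\vartheta_a^\nu-\frac{D-2}{2}V^\mu\,.
\ee
We set $\mu=r$ and integrate over the surface. On the left, the angular derivatives integrate to zero, and the time derivative acts only on $x^0$, leaving $\av{W_t{}^{rt}}=8\pi E$. We obtain the virial identity
\be \label{virial}
E=(D-2)F+\Pi\,,\qquad \Pi(r)\equiv\av{T^r{}_\nu\,x^a\vartheta_a^\nu}\,.
\ee
Combined with (\ref{main}), it gives
\be \label{unique}
(D-3)F(r_+)=TS+\Omega J-\Pi(r_+)\,.
\ee

If there is no matter near the horizon, then $\Pi=0$ and
\be \label{vacuum}
I_H=\frac{S+\beta\Omega J}{D-3}\,.
\ee
The right side depends on the metric alone. Hence {\it all torsion-free inertial frames containing $\xi$ give the same horizon action and the same energy}. The frame need only be defined near the horizon. It need not be spherically or axially symmetric, and no asymptotic condition is imposed.

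Such frames exist for the Myers-Perry black holes in every dimension, which are of Kerr-Schild form with a geodesic $k$ \cite{MP}; the argument of Sec.~\ref{sec3} applies with $B=0$. The Smarr relation $(D-3)M=(D-2)(TS+\Omega J)$ then gives $E=M$ and $I_H=\beta M/(D-2)=\beta(M-\Omega J)-S$, the standard grand canonical action.

If the only source near the horizon is $\Lambda$, then
\be \label{volume}
\Pi=(D-1)P\cV\,,\qquad\cV\equiv\frac{\av{x^a\vartheta_a^r}}{D-1}\,.
\ee
For a real frame with $\det g_{ab}=-1$, $\cV$ is the volume that the surface encloses in the coordinates $x^i$. By (\ref{unique}), the frame now enters the free energy only through $\cV$. The enthalpy obeys $(D-3)(E+P\cV)=(D-2)(TS+\Omega J)-2P\cV$, which has the form of the extended Smarr relation of Ref.~\cite{KRT}.

\section{Charged rotating black hole in (anti-)de Sitter space}
\label{sec6}

We now evaluate everything in the frame (\ref{frame}). For $\Lambda>0$, we take $r_+$ to be the black hole horizon and $r_0$ to lie inside the cosmological one. The horizon quantities are
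\be
T=\frac{\Delta_r'(r_+)}{4\pi\varrho_+^2}\,,\qquad S=\pi\varrho_+^2\,,\qquad\Omega=\frac{a}{\varrho_+^2}\,.
\ee
The surfaces of constant $r$ satisfy $[(x^1)^2+(x^2)^2]/\varrho^2+(x^3)^2/r^2=1$. Acting on this equation with $x^a\vartheta_a$ gives $x^a\vartheta_a^r=r\varrho^2/\Sigma$, so that $\cV=4\pi r\varrho^2/3$. The source has $T^r{}_\nu=(P-q^2/8\pi\Sigma^2)\delta^r_\nu$. From (\ref{Vrot}) and (\ref{virial}) we then get
\be \label{EFKN}
F(r)=\frac M2-2P\cV(r)\,,\qquad
E(r)=M-P\cV(r)-\frac{q^2}{4r}\lp1+\frac{\varrho^2}{ar}\arctan\frac ar\rp\,.
\ee
At $\Lambda=0$, this energy agrees with the direct computation of Ref.~\cite{ACV}. At $a=0$, both formulas reduce to those of Ref.~\cite{BK}.

Consider first the quasilocal prescription 2). Since $TS=\Delta_r'/4=r_+/2-u'/4$ on the horizon,
\be \label{IH}
I_H=\beta\lp\frac M2+\frac\Lambda3\,r_+\varrho_+^2\rp=\frac{\beta r_+}{2}-S\,.
\ee
By (\ref{main}), the energy in the corotating frame is $E-\Omega J=r_+/2$, whatever the charges and $\Lambda$. This extends the relation $E=r_+/2$ of spherical horizon thermodynamics \cite{Pad}; a different rotating extension is given in Ref.~\cite{HKM}.

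We can check that $F_+\equiv F(r_+)$ is a thermodynamic potential, and not just a number of the right form. The horizon condition $\Delta_r(r_+)=0$ implies
\be \label{Fhor}
F_+=M-P\cV_+-\Omega Ma-\frac{q^2r_+}{2\varrho_+^2}-TS\,,\qquad
\diff M=T\diff S+\Omega\,\diff(Ma)+\cV_+\diff P+\frac{r_+}{2\varrho_+^2}\diff q^2\,,
\ee
the second equation being the first law found in Ref.~\cite{Gao}. Consequently
\be \label{firstlaw}
\diff F_+=-S\,\diff T-Ma\,\diff\Omega-P\,\diff\cV_+-\frac{q^2}{2}\,\diff\lp\frac{r_+}{\varrho_+^2}\rp\,.
\ee
The Jacobian of $(\Omega,\cV_+)$ with respect to $(r_+,a)$ is a nonzero multiple of $3r_+^2-a^2$. So is $\partial T/\partial\Lambda$ at fixed $r_+$, $a$ and $q$, because
\be
r_+\Delta_r'(r_+)=r_+^2-a^2-q^2-\lambda\varrho_+^2\lp3r_+^2-a^2\rp\,.
\ee
The same formula shows that $a^2=3r_+^2$ is incompatible with $T>0$. Thus $T$, $\Omega$, $\cV_+$ and the charges are independent local variables on the family, in which $\Lambda$ is allowed to vary, and $r_+/\varrho_+^2$ depends only on $\Omega$ and $\cV_+$. Differentiating the partition function at fixed $\Omega$ and $\cV_+$ returns the Bekenstein-Hawking entropy, $S=\beta\,\partial_\beta I_H-I_H$. For $q=0$ one has $J=Ma$, and (\ref{firstlaw}) is the usual Helmholtz relation $\diff F_+=-S\diff T-J\diff\Omega-P\diff\cV_+$.

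For the prescription 1) we need the matter action. The Maxwell invariant is $\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}=-2\,\mathrm{Re}[(q_e+iq_b)^2/(r+ip)^4]$, up to the sign convention for $q_b$. The term in $q_eq_b$ is odd in $p$, and the rest is integrated using $\Sigma/(r+ip)^4=\partial_p[p/(r+ip)^2]$. This gives
\be
I_M(r_0)=\frac{\beta}{16\pi}\int_{r_+}^{r_0}\av{\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+2\Lambda}\diff r=\beta\left[\frac{(q_e^2-q_b^2)\,r}{2\varrho^2}-P\cV(r)\right]_{r_+}^{r_0}\,.
\ee
From (\ref{split}), (\ref{EFKN}) and (\ref{Fhor}), the total action is
\be \label{total}
I_E(r_0)=\beta\left[G-P\cV(r_0)+\frac{(q_e^2-q_b^2)\,r_0}{2\varrho_0^2}\right]\,,\qquad
G=M-TS-\Omega Ma-\frac{q_e^2r_+}{\varrho_+^2}\,.
\ee
The last term in the brackets vanishes as $r_0\to\infty$. The term $-P\cV(r_0)$ is the vacuum energy inside $r_0$, and it grows without bound, just as in the static case \cite{BK}.

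For $\Lambda\le0$, the remainder $\beta G$ is exactly the standard action at fixed electric potential and magnetic charge \cite{GH,CCK,GPP}. To compare, use footnote~\ref{dict}. The standard mass is $M_s=m_s/\Xi^2$, the total angular momentum is $Ma$, and the angular velocity relative to infinity is $\Omega_s=\Xi^{1/2}\Omega-\lambda a_s$. Hence $M_s-\Omega_sMa=\Xi^{1/2}(M-\Omega Ma)$. The electric potential scales by the same factor $\Xi^{1/2}$, which cancels against $\beta_s=\Xi^{-1/2}\beta$.

The mass that appears naturally here is $M=m_s/\Xi^{3/2}$. It was singled out in Ref.~\cite{Gao} by requiring the first law to be integrable, and the associated geometric volume has been studied in Refs.~\cite{CBM,Ballik}. In G$_\parallel$R, this normalisation follows from regularity of the frame on the axis: $\xi$ is the unit time translation of $\eta$.

\section{Black hole with arbitrary matter}
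\label{sec7}

The frames used so far are not always available. In a torsion-free inertial frame with $\vartheta_0=\xi$, equations (\ref{radial}) and (\ref{virial}) give $\Pi'=\av{T^\mu{}_\mu-T^t{}_t}$, while $\Pi=0$ in vacuum. Surround a Schwarzschild black hole by a shell of particles on circular orbits, an Einstein cluster \cite{Einstein}, with vacuum inside and outside the shell. The radial pressure vanishes and the tangential pressure $p_\perp$ is positive, so $\Pi'=\av{2p_\perp}>0$ in the shell. This is a contradiction, and {\it no such frame covers the shell}.

Equation (\ref{split}), however, needs only a traceless frame. We show that one exists under the following assumptions, where $n=D-3$.
\begin{enumerate}
\item[(i)] The exterior, including the future horizon, is $\mathbb R\times\{r=|\mathbf x|\ge r_+\}$ with $\mathbf x\in\mathbb R^{D-1}$. The metric is smooth and independent of $t$, and the $y^I$ are the angles of $\mathbf x$.
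\item[(ii)] At large $r$, the Cartesian components of $g$ differ from the Minkowski values by the $O(r^{-n})$ term of a Schwarzschild-Tangherlini metric of mass $M$, plus $O(r^{-n-\epsilon})$ for some $\epsilon>0$. Each derivative gains a factor $1/r$.
\item[(iii)] There is a smooth stationary null vector $\ell$, equal to $\partial_r$ plus a multiple of $\xi$, with $\ell\cdot\xi>0$.
\end{enumerate}
Condition (iii) is automatic wherever $\xi$ is timelike. In an ergoregion it is a condition on the coordinates, met by ingoing coordinates of the Eddington-Finkelstein or Kerr type. The matter content is unrestricted.

We call a stationary frame {\it asymptotically Cartesian} if $\varepsilon^a{}_\mu\equiv\e^a_\mu-\delta^a_\mu=O(r^{-\gamma})$ and $\partial\varepsilon=O(r^{-\gamma-1})$ for some $\gamma>n/2$. The result is that {\it a real, smooth, traceless and asymptotically Cartesian frame exists, and in every such frame}
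\be \label{general}
I_H=\frac{\beta M}{D-2}-\frac{\beta}{16\pi}\int_{r_+}^\infty\av{\mathring R}\diff r\,,\qquad E(r_+)=M+\int_{r_+}^\infty\av{T^t{}_t}\diff r\,.
\ee
For the asymptotics (ii), $\beta M/(D-2)$ is the value of the York-Gibbons-Hawking term after the flat subtraction. So $I_H$ is the whole gravitational part of the Gibbons-Hawking action, and by (\ref{split}) $I_E(\infty)$ is the complete one. The second formula says that the horizon energy is the ADM mass less the Killing energy of the matter outside.

We construct the frame in two steps. A subscript $0$ denotes quantities in the coordinate frame $(\diff t,\diff x^i)$, for which $X_0=O(r^{-2n-2})$. The first step is to take
\be
\e^0=\diff t+b(r)\diff r\,,\qquad\e^i=\diff x^i\,,\qquad b=Cr^{-\gamma}\,,\qquad0<\gamma<n\,.
\ee
In Cartesian coordinates $\Gamma^\alpha{}_{\mu\nu}=\xi^\alpha b_{\mu\nu}$, where $b_{\mu\nu}=b'r_{,\mu}r_{,\nu}+b\,r_{,\mu\nu}$ annihilates $\xi$. Then $V^\mu=V_0^\mu+\xi^\mu b^\alpha{}_\alpha$. The added term is divergence-free, so $X$ still equals $X_0$.

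The second step is the shear $\e^a_\nu\to\e^a_\mu(\delta^\mu_\nu+N^\mu{}_\nu)$, with $N^\mu{}_\nu=\psi\,\ell^\mu\ell_\nu$ and a stationary function $\psi$. Since $\ell$ is null, $N^2=N\mathring\nabla N=0$. Regarding $X^\alpha{}_{\mu\nu}$ as matrices $\mathsf X_\mu$, we find from (\ref{defs}) that
\be
\mathsf X_\mu\to\mathsf X_\mu+[\mathsf X_\mu,N]-N\mathsf X_\mu N+\mathring\nabla_\mu N\,.
\ee
The last two matrices are symmetric and do not contribute to $V^\mu$. The change of $V^\mu$ is therefore exactly linear in $\psi$, and contains no derivatives of it:
\be
V^\mu\to V^\mu+\psi Z^\mu\,,\qquad Z^\mu=2\lp X^{(\mu}{}_\alpha{}^{\beta)}\ell^\alpha-\ell^\mu X^{(\alpha}{}_\alpha{}^{\beta)}\rp\ell_\beta\,,
\ee
where the symmetrisation acts on the upper indices. The traceless condition has become the linear transport equation $\mathring\nabla_\mu(\psi Z^\mu)=-X_0$.

The purpose of the first step was to control the characteristics of this equation. We have $\ell^\alpha b_{\alpha\nu}=b'r_{,\nu}$ and $b^\alpha{}_\alpha=b'g^{rr}+b\sigma$, where $\sigma=g^{\mu\nu}r_{,\mu\nu}$. It follows that
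\be
Z^r=Z_0^r-(\ell\cdot\xi)\,\sigma b\,,\qquad Z^I=Z_0^I+(\ell\cdot\xi)\,b'g^{rI}\,.
\ee
Now $r_{,\mu\nu}\diff x^\mu\diff x^\nu$ is $r$ times the metric of the unit sphere. The one-forms $\diff y^I$ annihilate the timelike plane spanned by $\xi$ and $\ell$, and so span a spacelike subspace. Hence $\sigma>0$ everywhere, and $r\sigma\to D-2$. Since $Z_0^r=O(r^{-n-1})$, for large enough $C$ the component $-Z^r$ is bounded below by a positive multiple of $r^{-\gamma-1}$ on the whole exterior.

In terms of the density $\mu=\sqrt{-g}\,\psi Z^r$ on the sphere, the transport equation reads
\be \label{transport}
\partial_r\mu+\partial_I\lp z^I\mu\rp=-\sqrt{-g}\,X_0\,,\qquad z^I=Z^I/Z^r\,.
\ee
As $Z^I=O(r^{-n-2})$, the vector field $z$ and its angular derivatives are $O(r^{\gamma-n-1})$, which is integrable in $r$. The sphere is compact, so the flow $\Phi_{r',r}$ of $z$ exists for $r\le r'\le\infty$. By Gr\"onwall's inequality, each of its angular derivatives is uniformly bounded. A smooth solution of (\ref{transport}) is then
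\be
\mu(r)=\int_r^\infty\Phi_{r',r}^*\left[\sqrt{-g}\,X_0(r')\right]\diff r'=O(r^{-n})\,.
\ee
Its angular derivatives obey the same bound, and (\ref{transport}) gives $\partial_r\mu=O(r^{-n-1})$. Thus $\psi=O(r^{\gamma-2n})$, which decays faster than $b$, and its gradient gains a factor $1/r$. Any $\gamma$ with $n/2<\gamma<n$ yields the required frame. If the coordinates are adapted to the rotational symmetries, both steps preserve them.

To prove (\ref{general}), take any asymptotically Cartesian frame, with $\gamma\le n$ without loss of generality. Raising indices with the Minkowski metric,
\be
V^\mu=V_0^\mu+\partial_\alpha\lp\varepsilon^{\mu\alpha}-\varepsilon^{\alpha\mu}\rp+O(r^{-2\gamma-1})\,.
\ee
The middle term is a stationary curl and has no flux through a sphere. The flux of the remainder, and the effect of replacing $\sqrt{-g}$ by its flat value, are $O(r^{n-2\gamma})\to0$. Therefore
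\be
F(\infty)=\frac{1}{16\pi}\oint_\infty\lp\partial_jg_{ij}-\partial_ig_{jj}+\partial_ig_{tt}\rp\diff S^i=M-\frac{D-3}{D-2}M=\frac{M}{D-2}\,.
\ee
Adding the Komar integral $(D-3)M/(D-2)$ gives $E(\infty)=M$. Integrating (\ref{radial}) inwards completes the proof. The formula for $I_H$ did not use the field equations.

The exponent $n/2$ cannot be lowered. Choose $\gamma=n/2$ in the construction, and add to $\mu$ the homogeneous solution $\Phi^*_{\infty,r}\mu_\infty$, where $\mu_\infty$ is any smooth density. The frame remains traceless, and both $b$ and $\psi$ are $O(r^{-n/2})$, but $F$ is shifted by the arbitrary constant $-\oint\mu_\infty/16\pi$. This is the threshold familiar from the ADM mass \cite{DS,Bartnik}, and found in Ref.~\cite{KS26} for boosts of the Schwarzschild tetrad. We see that it persists even when the bulk Lagrangian vanishes identically. By Sec.~\ref{sec5}, the full inertial condition removes this freedom for torsion-free vacuum frames containing $\xi$.

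\section{Conclusions}
\label{sec8}

The Euclidean prescription of Ref.~\cite{BK} does not depend on spherical symmetry. The frame (\ref{frame}) is inertial and canonical for all Kerr-Newman-(anti-)de Sitter black holes. In it, 1) the total action is the standard action plus the enclosed vacuum energy, up to a term that vanishes at infinity, and 2) the horizon action is $\beta r_+/2-S$, which generates the horizon thermodynamics at fixed angular velocity and volume.

The horizon term equals $\beta(E-\Omega J)-S$ for every stationary black hole. We proved that its value is independent of the frame in two settings. One is local, for torsion-free inertial frames containing $\xi$ in vacuum. The other is global, for traceless asymptotically Cartesian frames with arbitrary matter. In the latter setting we also proved existence, and the horizon term is then the gravitational Gibbons-Hawking action.

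Several questions remain. For $a\Lambda\ne0$, we do not know whether a real inertial frame exists, and we proved uniqueness only among the flat references of the type (\ref{metric}). We have not constructed inertial frames for rotating anti-de Sitter black holes in $D>4$, and the existence proof of Sec.~\ref{sec7} does not cover non-spherical horizons. For general matter we solved only the trace of the inertial condition. The shell example shows that an inertial frame containing $\xi$, if there is one, must in general have torsion. Finally, all our results concern the saddle point, and do not bear on the ultraviolet behaviour of the theory.

\begin{thebibliography}{99}
\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Phys. Rev. D {\bf 15}, 2752 (1977).
\bibitem{York} J.~W.~York, Phys. Rev. Lett. {\bf 28}, 1082 (1972).
\bibitem{BHK} J.~Beltr\'an Jim\'enez, L.~Heisenberg and T.~S.~Koivisto, Int. J. Mod. Phys. D {\bf 28}, 1944012 (2019), arXiv:1903.12072.
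\bibitem{GBK1} D.~A.~Gomes, J.~Beltr\'an Jim\'enez and T.~S.~Koivisto, Phys. Rev. D {\bf 107}, 024044 (2023), arXiv:2205.09716.
\bibitem{GBK2} D.~A.~Gomes, J.~Beltr\'an Jim\'enez and T.~S.~Koivisto, JCAP {\bf 12}, 010 (2023), arXiv:2309.08554.
\bibitem{BK} J.~Beltr\'an Jim\'enez and T.~S.~Koivisto, {\it Euclidean teleparallel relativity and black hole partition functions}, arXiv:2412.13946.
\bibitem{K26} T.~S.~Koivisto, {\it Hamiltonian surface charges in General Parallel Relativity}, arXiv:2610.16799.
\bibitem{KS26} M.~Kr\v{s}\v{s}\'ak and M.~Stano, {\it Teleparallel renormalization of gravitational action}, arXiv:2609.31444.
\bibitem{GG} M.~G\"urses and F.~G\"ursey, J. Math. Phys. {\bf 16}, 2385 (1975).
\bibitem{ACV} J.~M.~Aguirregabiria, A.~Chamorro and K.~S.~Virbhadra, Gen. Rel. Grav. {\bf 28}, 1393 (1996), arXiv:gr-qc/9501002.
\bibitem{BFG} C.~Bejarano, R.~Ferraro and M.~J.~Guzm\'an, Eur. Phys. J. C {\bf 75}, 77 (2015), arXiv:1412.0641.
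\bibitem{Ahmad} M.~Ahmad, {\it Beyond Kerr-AdS: Exact local vacuum solutions in four-dimensional quadratic teleparallel gravity}, arXiv:2612.31521.
\bibitem{Freud} P.~Freud, Ann. Math. {\bf 40}, 417 (1939).
\bibitem{Carter} B.~Carter, Commun. Math. Phys. {\bf 10}, 280 (1968).
\bibitem{Pleb} J.~F.~Pleba\'nski, Ann. Phys. (N.Y.) {\bf 90}, 196 (1975).
\bibitem{PD} J.~F.~Pleba\'nski and M.~Demia\'nski, Ann. Phys. (N.Y.) {\bf 98}, 98 (1976).
\bibitem{Luna} A.~Luna, R.~Monteiro, D.~O'Connell and C.~D.~White, Phys. Lett. B {\bf 750}, 272 (2015), arXiv:1507.01869.
\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, Class. Quant. Grav. {\bf 17}, 399 (2000), arXiv:hep-th/9908022.
\bibitem{Katz} J.~Katz, Class. Quant. Grav. {\bf 2}, 423 (1985).
\bibitem{KBL} J.~Katz, J.~Bi\v{c}\'ak and D.~Lynden-Bell, Phys. Rev. D {\bf 55}, 5957 (1997).
\bibitem{ADJ} A.~Anabal\'on, N.~Deruelle and F.-L.~Juli\'e, JHEP {\bf 08}, 049 (2016), arXiv:1606.05849.
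\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun. Math. Phys. {\bf 31}, 161 (1973).
\bibitem{Laue} M.~Laue, Ann. Phys. (Leipzig) {\bf 340}, 524 (1911).
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Ann. Phys. (N.Y.) {\bf 172}, 304 (1986).
\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, Class. Quant. Grav. {\bf 26}, 195011 (2009), arXiv:0904.2765.
\bibitem{Pad} T.~Padmanabhan, Class. Quant. Grav. {\bf 19}, 5387 (2002), arXiv:gr-qc/0204019.
\bibitem{HKM} D.~Hansen, D.~Kubiz\v{n}\'ak and R.~B.~Mann, {\it Criticality and surface tension in rotating horizon thermodynamics}, arXiv:1604.06312.
\bibitem{Gao} Y.~Gao, Z.~Di and S.~Gao, {\it General mass formulas for charged Kerr-AdS black holes}, arXiv:2304.10290.
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class. Quant. Grav. {\bf 22}, 1503 (2005), arXiv:hep-th/0408217.
\bibitem{CBM} T.~L.~Campos, M.~C.~Baldiotti and C.~Molina, {\it Quantum-statistical constraints on Kerr-anti-de Sitter thermodynamics}, arXiv:2605.16536.
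\bibitem{Ballik} W.~Ballik, {\it The role of the volume in black hole thermodynamics}, arXiv:2606.30507.
\bibitem{Einstein} A.~Einstein, Ann. Math. {\bf 40}, 922 (1939).
\bibitem{DS} V.~I.~Denisov and V.~O.~Solov'ev, Theor. Math. Phys. {\bf 56}, 832 (1983).
\bibitem{Bartnik} R.~Bartnik, Commun. Pure Appl. Math. {\bf 39}, 661 (1986).
\end{thebibliography}

\end{document}
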